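\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheoremstyle{standard}{12pt}{12pt}{}{}{\bfseries}{}{ }{{\thmnumber{#2.}}{\thmname{~#1}}\thmnote{~(#3)}}
\newtheoremstyle{kursiv}{12pt}{12pt}{\itshape}{}{\bfseries}{}{ }{{\thmnumber{#2.~}}{\thmname{#1}}\thmnote{~(#3)}}
\theoremstyle{standard}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{setup}[subsection]{}
\theoremstyle{kursiv}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem*{mainthm1}{First main theorem}
\newtheorem*{mainthm2}{Second main theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathfrak{X}}
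\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sq}[1]{[\![#1]\!]}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}

\title{Sharp regularity of the noise for the stochastically forced Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how smooth an additive white-in-time force must be for the incompressible Euler equations on a compact $d$-dimensional manifold, possibly with boundary, to be well-posed in $W^{s,p}$. For every $1<p<\infty$ and every real $s>d/p+1$, the answer is $s+\max\{0,1/p-1/2\}$ derivatives in $L^p$. At this regularity the Eulerian and Lagrangian equations have unique maximal solutions, which obey the Beale--Kato--Majda criterion and are global on surfaces. Below it there is, on every manifold, a noise for which no initial datum has a local solution. In the Hilbert case the equations are solvable in $H^s$ if and only if the noise takes values in $H^s$.
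\end{abstract}

\textbf{MSC2020:} 35Q31 (primary); 60H15, 76B03, 58D05, 46E35\\[2.3mm]

\textbf{Keywords:} stochastic Euler equation, Sobolev diffeomorphisms, Ebin--Marsden theory, Weber formula, square function estimate

\tableofcontents

\section*{Introduction and main result}

The Euler equations of an ideal incompressible fluid are locally well-posed in $W^{s,p}$ for $s>d/p+1$ \cite{EM70,BB74,Te75}, and on Euclidean space this fails at $s=d/p+1$ \cite{BL15}. A deterministic force need not be smoother in space than the velocity. We ask what the corresponding condition is for a force which is white in time.

Maurelli, Modin and Schmeding \cite{MMS} treated such forces on compact manifolds by the geometric method of Arnold \cite{Ar66} and of Ebin and Marsden \cite{EM70}. For noise in $H^{s+2}$ they obtained local solutions in $H^s$, of the Lagrangian equation if $s>d/2+1$ and of the Eulerian equation if $s>d/2+4$. Among the questions they raise are the optimal regularity, exponents $p\ne2$, and fractional $s$ in the presence of a boundary. Brze\'zniak, Maurelli and Schmeding \cite{BMS} then reached every integer $s>d/2+1$ in the Eulerian form. They also obtained maximal solutions, a no-loss-no-gain theorem and global existence for $d=2$. Both papers need a differentiable diffusion coefficient on the diffeomorphism group, and therefore a noise which is smoother than the solution.

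In flat geometry there are many results by PDE methods, see \cite{BF99,BP01} for two dimensions and \cite{MV00,Kim09} for the whole space. Glatt-Holtz and Vicol \cite{GV14} treat bounded domains in $\R^2$ and $\R^3$ for integer $s$ and $p\geq2$. They allow multiplicative noise, under hypotheses which involve norms of order higher than $s$. For $p=2$ on $\R^d$ or the torus, energy methods can measure an It\^o coefficient in the same norm as the solution, cf.\ \cite{TW22,KTW26}, and we claim no novelty for local existence in that case. We know of no earlier result which identifies the threshold, or which covers $p<2$.

We now describe the model. Let $K$ be a compact, connected, oriented Riemannian manifold of dimension $d\geq2$, with smooth and possibly empty boundary. The equations are
\begin{equation}\label{eq:euler}
\partial_tu+\nabla_uu+\nabla\pi=\dot W,\qquad \dive u=0,\qquad u\text{ tangential to }\partial K.
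\end{equation}
In terms of the flow $\Phi$ of $u$ they read
\begin{equation}\label{eq:lagrange}
\nabla_{\dot\Phi}\dot\Phi+\nabla\pi\circ\Phi=\dot W\circ\Phi,\qquad \dive(\dot\Phi\circ\Phi^{-1})=0,\qquad\Phi_0=\id .
\end{equation}
Write $\X^{r,p}$ for the divergence-free tangential vector fields in the Sobolev--Slobodeckij space $W^{r,p}$. Throughout, we fix real numbers $1<p<\infty$ and $s>d/p+1$, and put
\[
s_*:=s+\alpha,\qquad \alpha:=\max\Big\{0,\frac1p-\frac12\Big\}.
\]

\begin{mainthm1}
Let $W$ be a Wiener process in $\X^{s_*,p}$ and let $u_0$ be an $\cF_0$-measurable random element of $\X^{s,p}$.
\begin{enumerate}[(a)]
\item Equation \eqref{eq:euler} has a unique maximal solution, with lifetime $\tau>0$ and continuous paths in $\X^{s,p}$. It depends continuously on $u_0$ in probability.
\item Equation \eqref{eq:lagrange} has a unique maximal solution. Its lifetime is $\tau$, and $\Phi$, $\Phi^{-1}$ and $\dot\Phi$ have continuous paths in $W^{s,p}$.
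\item The lifetime is the same for all pairs $(s,p)$ for which the hypotheses hold. Almost surely, $\tau<\infty$ implies $\int_0^\tau\|\curl u_t\|_\infty\,dt=\infty$. If $d=2$, then $\tau=\infty$ almost surely.
\end{enumerate}
\end{mainthm1}

The exponent $s_*$ cannot be lowered for any $K$, $p$ or $s$.

\begin{mainthm2}\leavevmode
\begin{enumerate}[(a)]
\item There is a Wiener process, with values in $\X^{r,p}$ for every $r<s_*$, such that every local solution of \eqref{eq:euler} in $\X^{s,p}$, whatever its initial datum, has lifetime zero almost surely.
\item Let $p=2$ and let $W$ be any Wiener process in $\X^{0,2}$. If some local solution of \eqref{eq:euler} in $\X^{s,2}$ has positive lifetime with positive probability, then $W$ is a Wiener process in $\X^{s,2}$.
\end{enumerate}
\end{mainthm2}

The loss for $p<2$ has a simple origin. Suppose the force is concentrated in a ball of radius $1/\lambda$. In unit time about $\lambda$ disjoint fluid parcels cross this ball. Each stays for a time $1/\lambda$ and so receives a kick of relative size $\lambda^{-1/2}$. In $L^p$ these kicks add up to $\lambda^{1/p-1/2}$. The obstruction is known for linear equations driven by a translation group \cite{NW05}, and the exponent is that of the Besov embedding in \cite{KNVW08}.

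Our proofs use a forced version of Weber's formula. The formula was used for local existence by Constantin \cite{Co01} and by Pooley and Robinson \cite{PR16}, and with transport noise in \cite{LO23}. It reduces the problem to the stochastic integral of the noise pulled back by the flow, and no derivative of the diffusion coefficient is needed. The main estimate is Proposition~\ref{prop:key}, a deterministic bound for the square function of this integral which is linear in the top norm of the velocity.

Section~\ref{sec:stoch} collects the stochastic tools, and Section~\ref{sec:diff} contains the estimates for flows. In Section~\ref{sec:main} we prove local well-posedness and its optimality. Section~\ref{sec:ext} treats the blow-up criterion and global existence, and shows that at the threshold the exceptional null set can depend on the initial datum. The classical facts we use are stated in Appendix~\ref{app}.

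\paragraph*{Notation and Conventions}
We embed $K$ isometrically into some $\R^{d'}$, with coordinates $x^a$, and write $\mu$ for the volume. The distance $|x-y|$ is comparable to the Riemannian one. Put $e_a=\nabla x^a$ and $Df=(e_af)_a$. Vector fields are identified with one-forms, $\curl$ is the exterior derivative, and $\Pi$ is the Leray projection. Forms are measured through their components $X(e_a)$ and $\zeta(e_a,e_b)$. With contractions suppressed, the chain rule and the pull-back of forms read
\begin{equation}\label{eq:chain}
D(f\circ\Phi)=(Df\circ\Phi)D\Phi,\quad \Phi^*X=(X\circ\Phi)D\Phi,\quad \Phi^*\zeta=(\zeta\circ\Phi)(D\Phi\otimes D\Phi).
\end{equation}
The norm of $W^{r,q}$ is $\|\cdot\|_{r,q}$, where always $r\geq0$ and $1<q<\infty$. \emph{An omitted second index means $q=p$}, also in $\X^r$. The divergence-free tangential $C^1$ fields form the space $\X_{C^1}$, with norm $\|X\|_\infty+\|DX\|_\infty$. We fix
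\[
0<\gamma<\min\{1,s-1-d/p\},\qquad q_0>d/\gamma .
\]
Then $q_0>2$, the space $W^{s-1,p}$ embeds into $C^\gamma$ and $W^{\gamma,q_0}$, and $W^{\gamma,q_0}\subset C^0$.

The filtered probability space $(\Omega,\cF,(\cF_t),P)$ satisfies the usual conditions. We use the Lusin--Souslin theorem \cite[\S15]{Ke95}: an injective Borel map between standard Borel spaces has Borel range and Borel inverse. In particular, a map into a separable Banach space is measurable as soon as it is measurable into a larger one.

\section{Stochastic integration in Sobolev spaces}\label{sec:stoch}

\begin{setup}\label{setup:H}
Let $H$ be a separable Hilbert space and $r=k+\theta$, with $k\in\N_0$ and $0\le\theta<1$. The norm of $W^{r,q}(K;H)$ is given by
\[
\|f\|_{r,q}^q=\sum_{j\le k}\int_K|D^jf|^q\,d\mu+\iint\frac{|D^kf(x)-D^kf(y)|^q}{|x-y|^{d+\theta q}}\,d\mu(x)\,d\mu(y),
\]
without the last term if $\theta=0$. Thus $\|f\|_{r,q}=\|\Lambda f\|_{L^q(\mathcal S)}$ for a measure space $\mathcal S$ and a linear map $\Lambda$ built from derivatives and differences. Let $f_i$ be the coordinates of $f$ in an orthonormal basis of $H$, and let $\xi_i$ be independent standard Gaussians. By Fubini's theorem and the Kahane--Khintchine inequality,
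\begin{equation}\label{eq:gauss}
\|f\|_{r,q}\approx\E\Big\|\sum_i\xi_if_i\Big\|_{r,q}.
\end{equation}
Hence every inequality $\|Tf\|_{r,q}\le c_1\|f\|_{r',q'}+c_2\|f\|_{r'',q''}$ with $T$ linear extends to $H$-valued $f$, up to a factor depending only on the exponents. We call this \emph{randomisation}.
\end{setup}

\begin{setup}
For a family $F=(F_t)_{0\le t\le T}$ of $H$-valued functions on $K$ we define the \emph{square function norm}
\[
\sq{F}_{r,q}:=\|F\|_{W^{r,q}(K;L^2(0,T;H))},
\]
in which the time integral is taken first. Minkowski's inequality gives
\begin{equation}\label{eq:mink}
\sq{F}_{r,q}^2\le\int_0^T\|F_t\|_{r,q}^2\,dt\qquad\text{if }q\geq2,
\end{equation}
with equality for $q=2$. For $q<2$ there is no such bound.
\end{setup}

Let $\beta=(\beta^k)_k$ be independent real $(\cF_t)$-Brownian motions, and write $\int\psi\,d\beta=\sum_k\int\psi^k\,d\beta^k$. The next lemma is a special case of the It\^o isomorphism of \cite{NVW07}. We include the short proof.

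\begin{lem}\label{lem:ito}
Let $\psi$ be a bounded progressively measurable process in $L^2(K;\ell^2)$ and let $M_t=\int_0^t\psi\,d\beta$. Then
\[
\E\sup_{t\le T}\|M_t\|_{r,q}^q\approx\E\,\sq{\psi}_{r,q}^q,
\]
with constants independent of $T$ and with infinite values allowed. If the two sides are finite, $M$ has continuous paths in $W^{r,q}$.
\end{lem}

\begin{proof}
Let $J_\varepsilon$ be the smoothing operators of \ref{app:sob}. For $z\in\mathcal S$, the process $(\Lambda J_\varepsilon M_t)(z)$ is a finite-dimensional martingale with quadratic variation $\int_0^t|\Lambda J_\varepsilon\psi(z)|^2dt'$. By the Burkholder--Davis--Gundy and Doob inequalities, its supremum, its final value and the square root of its quadratic variation have comparable $q$-th moments. Integrating in $z$ proves the claim for $J_\varepsilon\psi$, and likewise for $(J_\varepsilon-J_{\varepsilon'})\psi$.

If the right side is finite, dominated convergence shows that $J_\varepsilon M$ is Cauchy in $L^q(\Omega;C([0,T];W^{r,q}))$. This gives the upper bound and the continuity. The lower bound follows from the uniform boundedness of $J_\varepsilon$, weak lower semicontinuity of the norm, and Fatou's lemma.
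\end{proof}

\begin{setup}[The noise]\label{setup:noise}
We write a Wiener process in $\X^{0,2}$ as $W=\sum_k\sigma_k\beta^k$ and regard $\sigma=(\sigma_k)_k$ as an $\ell^2$-valued vector field. If $\|\sigma\|_{r,q}<\infty$, then $W$ is a Wiener process in $\X^{r,q}$ by Lemma~\ref{lem:ito}. Conversely, suppose that $P(W_t\in\X^{r,q})>0$ for some $t>0$. The Gaussian zero-one law, Fernique's theorem and \eqref{eq:gauss} then give $\|\sigma\|_{r,q}<\infty$.
\end{setup}

\section{Transport by Sobolev diffeomorphisms}\label{sec:diff}

This section is deterministic. We estimate first a single diffeomorphism and then a flow.

\begin{setup}
For a volume preserving $C^1$ diffeomorphism $\Phi$ of $K$, put $A_\Phi X:=\Pi\Phi^*X$. This operator is bounded on $\X^{0,2}$. Since $\Phi^*$ maps gradients to gradients, we have $\Pi\Phi^*\Pi=\Pi\Phi^*$, whence $A_\Phi^{-1}=A_{\Phi^{-1}}$. For $X\in\X_{C^1}$, with the operators $\cK$ and $\cP$ of \ref{app:hodge},
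\begin{equation}\label{eq:A}
A_\Phi X=\cK\Phi^*\curl X+\cP\Phi^*X,\qquad\curl A_\Phi X=\Phi^*\curl X .
\end{equation}
To see this, write $\Phi^*X=\sum_a(X_a\circ\Phi)\nabla\Phi^a$ and approximate $X_a\circ\Phi$ and $\Phi^a$ in $C^1$ by smooth functions.
\end{setup}

\begin{lem}\label{lem:tame}
Suppose in addition that $\Phi\in W^{s,p}$. With constants depending on $\Phi$ only through the Lipschitz constants of $\Phi$ and $\Phi^{-1}$,
\begin{align}
\|f\circ\Phi\|_{s-1}&\lesssim\|f\|_{s-1}+\|f\|_\infty\|\Phi\|_s,\label{eq:tame1}\\
\|f\circ\Phi\|_{s}&\lesssim\|f\|_{s}+\|f\|_{C^1}\|\Phi\|_s,\label{eq:tame2}\\
\|A_\Phi X\|_s&\lesssim\|X\|_s+\|\curl X\|_\infty\|\Phi\|_s.\label{eq:tame3}
\end{align}
\end{lem}

\begin{proof}
By density we may take $f$ smooth. Put $r=s-1$, $k=\lfloor r\rfloor$ and $F_j=D^jf\circ\Phi$. A change of variables gives $\|F_k\|_{r-k}\lesssim\|f\|_r$. For $1\le j\le k$, we use \eqref{eq:chain}, \eqref{eq:prod} and \eqref{eq:GN} to get
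\begin{align*}
\|F_{j-1}\|_{r-j+1}&\lesssim\|f\|_r+\|F_jD\Phi\|_{r-j}\\
&\lesssim\|f\|_r+\|F_j\|_{r-j}+\|D^jf\|_{0,q_j}\|\Phi\|_s^{1-j/r}\\
&\lesssim\|f\|_r+\|F_j\|_{r-j}+\|f\|_r^{j/r}\big(\|f\|_\infty\|\Phi\|_s\big)^{1-j/r}.
\end{align*}
Young's inequality and downward induction on $j$ yield \eqref{eq:tame1}. The other two estimates follow from \eqref{eq:tame1} by \eqref{eq:chain}, \eqref{eq:A} and \eqref{eq:moser}.
\end{proof}

\begin{setup}
A \emph{velocity} is a bounded Borel map $v\colon[0,T]\to\X_{C^1}$. Its flow $\Phi_t$ consists of volume preserving $C^1$ diffeomorphisms, and $\Phi_t^{\pm1}$ have Lipschitz constant at most $C\exp\int_0^t\|v\|_{C^1}dt'$. We set
\[
U_tf:=f\circ\Phi_t,\qquad A_t:=A_{\Phi_t},\qquad B(v,X):=\Pi(\iota_v\curl X).
\]
Note that $B(u,u)=\Pi\nabla_uu$. For $f\in W^{1,2}$ and $X\in\X^{1,2}$ we have in $L^2$
\begin{equation}\label{eq:dot}
U_tf=f+\int_0^tU(v\cdot Df)\,dt',\qquad A_tX=X+\int_0^tA\,B(v,X)\,dt'.
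\end{equation}
For smooth $f$ and $X$ these are the chain rule and Cartan's formula, and the general case follows by density.

For the rest of the section let $\sup_t\|v_t\|_{C^1}\le R$. Constants may depend on $R$ and $T$.
\end{setup}

\begin{lem}\label{lem:flow}
Let $v$ be bounded in $\X^s$ and put $N_t:=1+\int_0^t\|v\|_s\,dt'$. Then $t\mapsto\Phi_t$ is Lipschitz in $W^{s,p}$ and
\[
\|\Phi_t\|_s+\|\Phi_t^{-1}\|_s+\int_0^t\|\dot\Phi\|_s\,dt'\lesssim N_t .
\]
Moreover, $U_t^{\pm1}$ is strongly continuous on $W^{s,p}$, and $A_t^{\pm1}$ is strongly continuous on $\X^s$.
\end{lem}

\begin{proof}
For smooth $v$, estimate \eqref{eq:tame2} gives $\|\dot\Phi\|_s\lesssim\|v\|_s+\|v\|_{C^1}\|\Phi\|_s$. By Gronwall's lemma $\|\Phi_t\|_s\lesssim N_t$, with a constant depending only on $\int_0^T\|v\|_{C^1}dt$. A general $v$ is a limit of smooth ones in $L^1(0,T;\X^s)$. The flows converge uniformly, so the bound persists by weak lower semicontinuity. It also holds for $\Phi_t^{-1}$, which is generated by the time-reversed velocity. Applying \eqref{eq:tame2} once more gives the claims on $\dot\Phi=v\circ\Phi$.

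By Lemma~\ref{lem:tame} the four families of operators are uniformly bounded. For smooth $f$ and $X$, the integrands in \eqref{eq:dot} are therefore bounded in $W^{s,p}$. By density, $U_t$ and $A_t$ are strongly continuous. So are their inverses, being uniformly bounded.
\end{proof}

The exponent $1/p-1/2$ enters through the next lemma, which needs only the $C^1$ bound on $v$.

\begin{lem}\label{lem:sweep}
Let $0\le\theta<1$, $1<q<\infty$ and $a=\max\{0,1/q-1/2\}$. Then
\[
\sq{Uf}_{\theta,q}\lesssim\|f\|_{\theta+a,q}\qquad\text{for }f\in W^{\theta+a,q}(K;H).
\]
\end{lem}

\begin{proof}
For $q\geq2$ use \eqref{eq:mink} and a change of variables. Let $q<2$. By randomisation and density we may take $f$ real-valued and smooth.

\emph{The case $\theta+a\ne1$.} The map $f\mapsto Uf$ is bounded from $L^q$ to $L^q(K;L^q(0,T))$ and from $W^{1,q}$ to $L^q(K;W^{1,q}(0,T))$. By real interpolation it is bounded from $W^{a,q}$ to $L^q(K;W^{a,q}(0,T))$. The one-dimensional embedding $W^{a,q}(0,T)\subset L^2(0,T)$ gives the claim for $\theta=0$. Since $D\Phi$ is bounded, the chain rule gives $\sq{Uf}_{1,q}\lesssim\|f\|_{1+a,q}$. Real interpolation between these two bounds proves the claim whenever $\theta+a\ne1$.

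\emph{The case $\theta+a=1$.} Here $\theta q=3q/2-1$. Take $g$ as in \eqref{eq:hajlasz} and put $g_x(t)=\one_{[0,T]}(t)\,g(\Phi_tx)$. Fix $x\ne y$, and let $\delta=|x-y|$ and $h(t)=f(\Phi_tx)-f(\Phi_ty)$. Then
\[
\delta^{-1}|h|+|h'|\lesssim g_x+g_y\quad\text{on }[0,T].
\]
The interval $I=[0,T]\cap[t-\delta,t+\delta]$ has length $\gtrsim\delta$, and $|h(t)|\le|I|^{-1}\int_I|h|+\int_I|h'|$. Hence
\[
\|h\|_{L^2(0,T)}\lesssim\delta^{3/2}\big(\cM g_x(\delta)+\cM g_y(\delta)\big),\quad\text{where }\cM\varphi(\delta):=\delta^{-3/2}\big\|\one_{[-\delta,\delta]}*|\varphi|\big\|_{L^2(\R)} .
\]
Young's convolution inequality gives $\cM\varphi(\delta)\lesssim\delta^{-1/m}\|\varphi\|_{L^m}$ for $m=1,2$. So the sublinear operator $\cM$ is of weak types $(1,1)$ and $(2,2)$. By the Marcinkiewicz theorem it is bounded from $L^q(\R)$ to $L^q(0,\infty)$. The double integral in $\sq{Uf}_{\theta,q}^q$ is thus at most a constant times
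\begin{align*}
\iint\frac{\cM g_x(|x-y|)^q}{|x-y|^{d-1}}\,d\mu(y)\,d\mu(x)&\lesssim\int_K\int_0^\infty\cM g_x(\delta)^q\,d\delta\,d\mu(x)\\
&\lesssim\int_K\|g_x\|_{L^q}^q\,d\mu(x)=T\|g\|_{0,q}^q .
\end{align*}
In the first step we summed over dyadic annuli, using that $\delta^{3/2}\cM\varphi(\delta)$ is non-decreasing. The remaining term $\sq{Uf}_{0,q}$ was bounded above.
\end{proof}

\begin{setup}[Time-dependent multipliers]\label{setup:mult}
Let $r=s-1$ and let $h$ be a Lipschitz path in $W^{r,p}$. Put
\[
V_\infty(h)=\|h_0\|_\infty+\int_0^T\|\dot h\|_\infty\,dt,\qquad V_r(h)=\|h_0\|_r+\int_0^T\|\dot h\|_r\,dt .
\]
Let $\gamma_0=\gamma$, and for $j\geq1$ let $\gamma_j=0$ and $q_j=pr/j$. For integers $0\le j\le r$ we have, with a constant independent of $T$,
\begin{equation}\label{eq:mult}
\sq{Fh}_{r-j}\lesssim V_\infty(h)\sq{F}_{r-j}+V_r(h)\sq{F}_{\gamma_j,q_j}.
\end{equation}
If $h$ does not depend on time, this follows by randomisation from \eqref{eq:moser} and \eqref{eq:prod}. In general we write
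\[
F_th_t=F_th_0+\int_0^T\one_{\{t>t'\}}F_t\,\dot h_{t'}\,dt'
\]
and use that multiplication by $\one_{\{t>t'\}}$ increases no square function norm.
\end{setup}

\begin{prop}\label{prop:key}
Let $v$ be bounded in $\X^s$. For $\ell^2$-valued $f$ and $\sigma$,
\[
\sq{Uf}_{s-1}\lesssim N_T\|f\|_{s_*-1},\qquad\sq{U\sigma}_s+\sq{A\sigma}_s\lesssim N_T\|\sigma\|_{s_*}.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:flow} and \eqref{eq:moser}, both $h=D\Phi$ and $h=D\Phi\otimes D\Phi$ satisfy $V_\infty(h)\lesssim1$ and $V_r(h)\lesssim N_T$, where $r=s-1$. Put $k=\lfloor r\rfloor$ and $F_j=UD^jf$. Lemma~\ref{lem:sweep} gives
\[
\sq{F_k}_{r-k}+\sq{F_j}_0+\sq{F_j}_{\gamma_j,q_j}\lesssim\|f\|_{r+\alpha},\qquad0\le j\le k .
\]
For the last term with $j=0$ we used $q_0>2$. For $j\geq1$ we used $q_j\geq p$ and the embedding $W^{r-j+\alpha,p}\subset W^{\alpha,q_j}$. This is trivial if $j=r$, and otherwise holds because
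\[
\frac dp-\frac d{q_j}=\frac d{pr}(r-j)<r-j .
\]
Since $DF_{j-1}=F_jD\Phi$, estimate \eqref{eq:mult} yields
\[
\sq{F_{j-1}}_{r-j+1}\lesssim\sq{F_j}_{r-j}+N_T\|f\|_{r+\alpha},\qquad1\le j\le k.
\]
Downward induction proves the first claim. Now \eqref{eq:mult} with $j=0$ gives $\sq{(Uf)h}_r\lesssim N_T\|f\|_{r+\alpha}$ for both choices of $h$. Taking $f=D\sigma$ bounds $\sq{U\sigma}_s$. Taking $f=\curl\sigma$ and $f=\sigma$ bounds $\sq{A\sigma}_s$, by \eqref{eq:A} and randomisation of $\cK$ and $\cP$.
\end{proof}

\section{The stochastic Euler equation at the threshold}\label{sec:main}

\begin{defn}
A \emph{local solution} of \eqref{eq:euler} in $\X^s$ consists of a stopping time $\tau$ and a progressively measurable process $u$ on $[0,\tau)$, with continuous paths in $\X^s$, such that almost surely
\begin{equation}\label{eq:int}
u_t=u_0-\int_0^tB(u,u)\,dt'+W_t\quad\text{in }L^2
\end{equation}
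for all $t<\tau$. For a single path of $W$, a \emph{classical solution} is a continuous path in $\X_{C^1}$ which satisfies \eqref{eq:int}.
\end{defn}

The noise cancels in the difference of two classical solutions $u,u'$, so the usual energy estimate gives
\begin{equation}\label{eq:uniq}
\|u_t-u'_t\|_{0,2}\le\|u_0-u'_0\|_{0,2}\exp\int_0^t\|u\|_{C^1}dt'.
\end{equation}
In particular classical solutions are unique, path by path.

\subsection*{Weber's formula and the Lagrangian formulation}\addcontentsline{toc}{subsection}{Weber's formula and the Lagrangian formulation}

\begin{lem}\label{lem:weber}
Let $W$ be a Wiener process in $\X^{1,2}$ and let $v$ be a progressively measurable process whose paths are velocities. Outside a null set, the following equivalences hold on every interval $[0,t_1]\subset[0,T]$, for every $u\in C([0,t_1];\X^{1,2})$ and $g\in L^\infty(0,t_1;L^2)$:
\begin{align}
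du+B(v,u)\,dt=dW&\iff A_tu_t=u_0+\int_0^tA\,dW,\label{eq:weber}\\
du+v\cdot Du\,dt=g\,dt+dW&\iff U_tu_t=u_0+\int_0^tUg\,dt'+\int_0^tU\,dW.\label{eq:transport}
\end{align}
\end{lem}

\begin{proof}
By \eqref{eq:dot}, each $A_t\sigma_k$ is adapted and Lipschitz in $L^2$. Integrating by parts and summing over $k$ gives
\begin{equation}\label{eq:parts}
\int_0^tA\,dW=A_tW_t-\int_0^tA\,B(v,W)\,dt'.
\end{equation}
The rest is pathwise. Put $z=u-W$ and $y=Az$. The left side of \eqref{eq:weber} says that $z$ is Lipschitz in $L^2$ with $\dot z=-B(v,u)$. The right side says that $y$ is Lipschitz in $L^2$ with $\dot y=-AB(v,W)$. By \eqref{eq:dot},
\[
y_{t+h}-y_t=A_{t+h}(z_{t+h}-z_t)+\int_t^{t+h}A_{t'}B(v_{t'},z_t)\,dt'.
\]
Hence $y$ is Lipschitz if and only if $z$ is, and then $\dot y=A\dot z+AB(v,z)$ almost everywhere. This proves \eqref{eq:weber}. The proof of \eqref{eq:transport} is the same, using the first identity in \eqref{eq:dot}.
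\end{proof}

\begin{defn}
Let $\mathrm{II}$ be the second fundamental form of $K\subset\R^{d'}$ and put
\[
S(u):=u\cdot Du-\Pi\nabla_uu=\mathrm{II}(u,u)+(1-\Pi)\nabla_uu .
\]
A \emph{Lagrangian solution} is an adapted pair $(\Phi,V)$ on $[0,\tau)$, with continuous paths in $C^1$, such that $\Phi_t$ is a volume preserving diffeomorphism, $V_t\circ\Phi_t^{-1}\in\X_{C^1}$, and
\begin{equation}\label{eq:lag}
\Phi_t=\id+\int_0^tV\,dt',\qquad V_t=u_0+\int_0^tS(V\circ\Phi^{-1})\circ\Phi\,dt'+\int_0^t(\sigma\circ\Phi)\,d\beta .
\end{equation}
\end{defn}

This is \eqref{eq:lagrange} in the coordinates of $\R^{d'}$, and its drift is the spray of Ebin and Marsden. Since $\sigma\circ\Phi$ has finite variation in $L^2$, the It\^o integral agrees with the Stratonovich integral used in \cite{MMS}.

\begin{thm}\label{thm:link}
Let $W$ be a Wiener process in $\X^{1,2}$. The relation $V=u\circ\Phi$, with $\Phi$ the flow of $u$, is a bijection between adapted classical solutions and Lagrangian solutions. The paths of $u$ are continuous in $\X^s$ if and only if those of $\Phi$, $\Phi^{-1}$ and $V$ are continuous in $W^{s,p}$. In that case, if $\|\sigma\|_{s_*}<\infty$, all integrals in \eqref{eq:lag} converge in $W^{s,p}$.
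\end{thm}

\begin{proof}
After stopping, the first claim is \eqref{eq:transport} with $v=u$ and $g=S(u)$. Under either continuity assumption, $u$ is locally bounded in $\X^s$ by \eqref{eq:tame2}. The second claim then follows from Lemma~\ref{lem:flow}, as $\Phi_t^{\pm1}=U_t^{\pm1}\id$ and $V_t=U_tu_t$. The last claim follows from \eqref{eq:pressure}, Proposition~\ref{prop:key} and Lemma~\ref{lem:ito}, again after stopping.
\end{proof}

\subsection*{Local well-posedness}\addcontentsline{toc}{subsection}{Local well-posedness}

In this subsection $\|\sigma\|_{s_*}<\infty$, and $u_0$ is $\cF_0$-measurable with values in $\X^s$. For each sample point let $u$ be the maximal classical solution, with lifetime $\tau\geq0$. Put $\tau_R=\inf\{t<\tau:\|u_t\|_{C^1}\geq R\}$, where $\inf\emptyset=\infty$.

\begin{thm}\label{thm:exist}
The pair $(u,\tau)$ is a local solution in $\X^s$, and every local solution with datum $u_0$ is a restriction of it. The $\tau_R$ are stopping times and, almost surely, $\tau_R\wedge T<\tau$ for all $R,T<\infty$. In particular $\tau>0$, and $\|u_t\|_{C^1}$ is unbounded if $\tau<\infty$.
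\end{thm}

\begin{proof}
\emph{Step 1: the linear equation.} Let $v$ be progressively measurable, with paths bounded in $\X^s$ on $[0,T]$. Then $M=\int A\,dW$ has continuous paths in $\X^s$. If $\|v\|_s$ is bounded by a constant, this follows from Proposition~\ref{prop:key} and Lemma~\ref{lem:ito}. In general, replace $v$ by $v\one_{\{\|v\|_s\le m\}}$. By \eqref{eq:parts} this leaves $M$ unchanged on events which exhaust $\Omega$ as $m\to\infty$. By Lemmas~\ref{lem:flow} and~\ref{lem:weber}, the process $A^{-1}(u_0+M)$ is adapted, continuous in $\X^s$, and the unique solution of the linear equation in \eqref{eq:weber}.

Applying this on successive intervals of length $1/n$, we obtain adapted processes $u^n$, continuous in $\X^s$, with
\[
du^n+B(v^n,u^n)\,dt=dW,\qquad v^n_t=u^n_{\lfloor nt\rfloor/n},\qquad u^n_0=u_0 .
\]

\emph{Step 2: a uniform bound.} Fix $R$ and $T$. Assume for the moment that $\|u_0\|_{C^1}<R$ and that $\|u_0\|_s$ is bounded by a constant. For large $m$ put
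\[
\rho_n=T\wedge\inf\{t:\|u^n_t\|_{C^1}\geq R\},\qquad\rho_{n,m}=\rho_n\wedge\inf\{t:\|u^n_t\|_s\geq m\}.
\]
Let $\Phi,A,M,N$ belong to the velocity $v^n$. For $t\le\rho_n$, identity \eqref{eq:A} gives $\|\curl A_tu^n_t\|_\infty\le C$. We apply \eqref{eq:tame3} to the diffeomorphism $\Phi_t^{-1}$ and the field $A_tu_t^n=u_0+M_t$. With Lemma~\ref{lem:flow} this gives
\[
\|u^n_t\|_s\le C\big(\|u_0\|_s+\|M_t\|_s+N_t\big),\qquad t\le\rho_n .
\]
Lemma~\ref{lem:ito} and Proposition~\ref{prop:key}, applied to the velocity $v^n\one_{[0,t\wedge\rho_{n,m}]}$, give
\[
\E\sup_{t'\le t\wedge\rho_{n,m}}\|M_{t'}\|_s^p\le C\,\E N_{t\wedge\rho_{n,m}}^p .
\]
So the bounded function $y(t)=\E\sup_{t'\le t\wedge\rho_{n,m}}\|u^n_{t'}\|_s^p$ satisfies $y(t)\le C+C\int_0^ty\,dt'$, with $C$ independent of $n$ and $m$. By Gronwall's lemma and Fatou's lemma,
\[
\liminf_{n\to\infty}\,\sup_{t\le\rho_n}\|u^n_t\|_s<\infty\quad\text{almost surely.}
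\]

\emph{Step 3: pathwise compactness.} Fix such a sample point. Choose a subsequence along which the suprema are bounded and $\rho_n\to\rho$. The paths $u^n-W$ are uniformly Lipschitz in $L^2$ on $[0,\rho_n]$, and $\X^s\subset\X_{C^1}$ is compact. By the Arzel\`a--Ascoli theorem, a further subsequence of $u^n_{\cdot\wedge\rho_n}$ converges in $C([0,T];\X_{C^1})$. On $[0,\rho)$ the $v^n$ have the same limit. We have shown:
\begin{quote}
Almost surely there is a classical solution on some $[0,\rho]$, bounded in $\X^s$, with $\rho=T$ or $\|u_\rho\|_{C^1}\geq R$.
\end{quote}
This statement is pathwise, and it is trivial where $\|u_0\|_{C^1}\geq R$. Truncating $u_0$ on $\cF_0$-measurable events therefore removes the assumptions of Step~2. Outside one null set the statement holds for all integers $R$ and $T$. Using it for integers $R'>\max\{R,\|u_0\|_{C^1}\}$ and $T'>T$, we find that $\tau_R\wedge T<\tau$ and that $u$ is bounded in $\X^s$ on $[0,\tau_R\wedge T]$.

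\emph{Step 4: adaptedness and continuity.} Fix $R$ and $T$, and let $\mathcal C=C([0,T];\X_{C^1})$. For $y\in\mathcal C$ put $\rho(y)=T\wedge\inf\{t:\|y_t\|_{C^1}\geq R\}$. The triples $(a,w,y)\in\X_{C^1}\times\mathcal C\times\mathcal C$ with
\[
y_t=a-\int_0^{t\wedge\rho(y)}B(y,y)\,dt'+w_{t\wedge\rho(y)},\qquad t\le T,
\]
form a Borel set. By \eqref{eq:uniq}, the projection to $(a,w)$ is injective on it. By the Lusin--Souslin theorem, $(u_{t\wedge\tau_R})_{t\le T}$ is almost surely a Borel function of $u_0$ and $(W_t)_{t\le T}$. As $T$ is arbitrary, $u_{\cdot\wedge\tau_R}$ is adapted. Hence $\tau_R$ and $\tau=\sup_{R\in\N}(\tau_R\wedge R)$ are stopping times.

Finally, Step~1 with $v=u\one_{[0,\tau_R]}$ shows that $u$ is continuous in $\X^s$ on $[0,\tau_R\wedge T]$. Maximality and uniqueness follow from \eqref{eq:uniq}.
\end{proof}

\begin{thm}\label{thm:cont}
Let $u_0^n\to u_0$ in $\X^s$ in probability, with maximal solutions $(u^n,\tau^n)$. For every stopping time $\rho<\tau$ and every $\varepsilon>0$,
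\[
P\Big(\tau^n>\rho,\ \sup_{t\le\rho}\|u^n_t-u_t\|_s<\varepsilon\Big)\longrightarrow1 .
\]
\end{thm}

\begin{proof}
It suffices to treat $\rho=T\wedge\inf\{t:\|u_t\|_s\geq R\}$ for large $R$ and $T$. We pass to subsequences and change the data on events of small probability. Thus we may assume that $\|u_0\|_s\le R$, that $\|u_0^n-u_0\|_s\le1$, and that $u_0^n\to u_0$ almost surely. Put
\[
\rho_n=\rho\wedge\inf\{t:\|u^n_t-u_t\|_s\geq1\},\qquad v=u\one_{[0,\rho]},\qquad v^n=v+(u^n-u)\one_{[0,\rho_n]}.
\]
Then $\rho_n<\tau^n$, and the velocities are bounded in $\X^s$ by $R+1$. By \eqref{eq:uniq} and the compactness of $\X^s\subset\X_{C^1}$, we have $v^n\to v$ in $C^1$, uniformly in time. So $\Phi^n\to\Phi$ uniformly.

For $f\in W^{s-1,p}$ and $f'\in W^{s_*-1,p}(K;\ell^2)$ it follows that
\begin{equation}\label{eq:strong}
\sup_t\|(U^n_t-U_t)f\|_{s-1}\to0,\qquad\sq{(U^n-U)f'}_{s-1}\to0 .
\end{equation}
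Indeed, for smooth functions with finitely many components, the differences tend to zero uniformly and are bounded in the norms of order $s$, so \eqref{eq:interp} applies. The general case follows by density from Lemma~\ref{lem:tame} and Proposition~\ref{prop:key}. The first limit is uniform for $f$ in compact sets, such as $\{Dv_t:t\le T\}$.

Write $o(1)$ for uniformly bounded random variables, independent of $t$, which tend to zero almost surely. Put $\delta_n(t)=\int_0^t\|\dot\Phi^n-\dot\Phi\|_s\,dt'$. For $h=D\Phi$ or $h=D\Phi\otimes D\Phi$ we split
\[
(U^nf)h^n-(Uf)h=(U^nf-Uf)h^n+(Uf)(h^n-h).
\]
On $[0,t]$ we have $V_{s-1}(h^n)\le C$ and $V_{s-1}(h^n-h)\le C\delta_n(t)$. Therefore \eqref{eq:chain}, \eqref{eq:A}, \eqref{eq:mult} and \eqref{eq:strong} give
\[
\|(U^n_t-U_t)v_t\|_s+\|(A^n_t-A_t)v_t\|_s+\sq{\one_{[0,t]}(A^n-A)\sigma}_s\le C\delta_n(t)+o(1).
\]
Since $\dot\Phi^n-\dot\Phi=U^n(v^n-v)+(U^n-U)v$, Gronwall's lemma gives
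\[
\delta_n(t)\le C\int_0^{t\wedge\rho_n}\|u^n-u\|_s\,dt'+o(1).
\]
On $[0,\rho_n]$, Weber's formula \eqref{eq:weber} yields
\[
A^n_t(u^n_t-u_t)=u^n_0-u_0-(A^n_t-A_t)u_t+\int_0^t(A^n-A)\,dW .
\]
By Lemma~\ref{lem:ito} and dominated convergence, $y_n(t)=\E\sup_{t'\le t\wedge\rho_n}\|u^n_{t'}-u_{t'}\|_s^p$ satisfies $y_n(t)\le\varepsilon_n+C\int_0^ty_n\,dt'$ with $\varepsilon_n\to0$. Hence $y_n(T)\to0$. This also gives $P(\rho_n<\rho)\to0$, and the claim follows.
\end{proof}

Theorems~\ref{thm:link}, \ref{thm:exist} and~\ref{thm:cont} prove parts (a) and (b) of the first main theorem. The first assertion of (c) holds because $\tau$ was defined without reference to $s$ and $p$.

\subsection*{Optimality of the noise regularity}\addcontentsline{toc}{subsection}{Optimality of the noise regularity}

The lower bound in Lemma~\ref{lem:ito} turns the existence of a solution into a deterministic condition on $\sigma$.

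\begin{lem}\label{lem:nec}
Let $W\ne0$ be a Wiener process in $\X^{1,2}$, and let $(u,\tau)$ be a local solution in $\X^s$ with $P(\tau>0)>0$. Then there are $T>0$ and a non-zero path $v\in C([0,T];\X^s)$ whose flow satisfies $\sq{A\sigma}_s<\infty$.
\end{lem}

\begin{proof}
Let $\rho=1\wedge\tau\wedge\inf\{t<\tau:\|u_t\|_s\geq R\}$, with $R$ so large that $P(\rho>0)>0$. We use \eqref{eq:weber} for the velocity $u\one_{[0,\rho)}$. For $t<\rho$, the integral $\int_0^tA\,dW=A_tu_t-u_0$ is bounded in $\X^s$ by a constant. By lower semicontinuity the same holds at $t=\rho$. Lemma~\ref{lem:ito} gives $\sq{\one_{[0,\rho)}A\sigma}_s<\infty$ almost surely.

If $u$ vanishes on an interval $[0,T]$ with $T>0$, then so does $W$, and this has probability zero. So we may take for $v$ a typical path of $u$ on $\{\rho>0\}$, and any $0<T<\rho$.
\end{proof}

\begin{proof}[Proof of the second main theorem]
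(b) We may assume $W\neq0$. Choose $t>0$ with $P(\tau>t)>0$. On this event \eqref{eq:int} gives $W_t\in\X^{s-1,2}\subset\X^{1,2}$. By \ref{setup:noise}, Lemma~\ref{lem:nec} applies. Equality holds in \eqref{eq:mink}, so $\sum_k\|A_t\sigma_k\|_s^2<\infty$ for some $t$. As $A_t^{-1}$ is bounded on $\X^s$, we obtain $\sum_k\|\sigma_k\|_s^2<\infty$.

(a) \emph{Building blocks.} Let $y$ be an interior point of $K$. Take coordinates $z$ centred at $y$, in which $\mu=m(z)\,dz$, and a smooth $\chi\ne0$ supported in a small ball around $0$. For $\lambda\geq1$ put
\[
X_{\lambda,y}=\frac1m\big(\partial_2\psi\,\partial_1-\partial_1\psi\,\partial_2\big),\qquad
\psi(z)=\begin{cases}\lambda^{-1}\chi(z)\sin(\lambda z_1),&p\geq2,\\ \lambda^{d/p-1}\chi(\lambda z),&p<2.\end{cases}
\]
These fields are smooth, divergence-free and supported in the interior. For large $\lambda$, with constants depending on $y$ and $r$,
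\begin{equation}\label{eq:blocks}
\|X_{\lambda,y}\|_r\lesssim\lambda^r\quad(r\geq0),\qquad\|\curl X_{\lambda,y}\|_{0,p\wedge2}\gtrsim\lambda .
\end{equation}
The first bound is clear for integers $r$ and follows in general from \eqref{eq:interp}. The second follows from $\|DX_{\lambda,y}\|_{0,p\wedge2}\gtrsim\lambda$ and \eqref{eq:BS}.

\emph{A lower bound.} Let $v\in C([0,T];\X^s)$, and suppose that $\xi:=v_{t_0}(y)\ne0$ for some $t_0$. Write $X=X_{\lambda,y}$. We claim that, for large $\lambda$,
\begin{equation}\label{eq:lower}
\sq{U\curl X}_0\gtrsim\lambda^{1+\alpha}.
\end{equation}
For $p\geq2$ this follows from $\sq{\cdot}_{0,p}\gtrsim\sq{\cdot}_{0,2}$ and \eqref{eq:blocks}.

Let $p<2$. Choose a ball $O$ around $y$ and an interval $J\subset[0,T]$ of positive length such that $v\cdot\xi\geq|\xi|^2/2$ on $J\times O$. Shrink $J$ so that a trajectory which meets the concentric ball of half the radius during $J$ stays in $O$ throughout $J$. Along such a trajectory, $\Phi_tx\cdot\xi$ increases at rate at least $|\xi|^2/2$. The support of $X$ lies within distance $C/\lambda$ of $y$, so during $J$ every trajectory spends a time at most $C/\lambda$ in it. H\"older's inequality gives, for every $x$,
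\[
\int_J|\curl X(\Phi_tx)|^p\,dt\lesssim\lambda^{-\alpha p}\Big(\int_J|\curl X(\Phi_tx)|^2\,dt\Big)^{p/2}.
\]
The integral of the left side over $K$ is $|J|\,\|\curl X\|_0^p\gtrsim\lambda^p$. This proves \eqref{eq:lower}.

By \eqref{eq:A} and \eqref{eq:lower}, $\sq{AX}_1\gtrsim\lambda^{1+\alpha}$. On the other hand, the boundedness of $\Pi$ and Lemma~\ref{lem:sweep} give $\sq{AX}_0\lesssim\sq{UX}_0\lesssim\lambda^\alpha$. Inserting both bounds in $\sq{AX}_1\lesssim\sq{AX}_0^{1-1/s}\sq{AX}_s^{1/s}$, we find
\begin{equation}\label{eq:lower2}
\sq{AX_{\lambda,y}}_s\geq c(v,y)\,\lambda^{s_*}\quad\text{for large }\lambda .
\end{equation}

\emph{The noise.} Let $(y_k)$ run through a countable dense set of interior points, visiting each of them infinitely often. Put
\[
\sigma_k=k\,\lambda_k^{-s_*}X_{\lambda_k,y_k}.
\]
By \eqref{eq:blocks} we can choose $\lambda_k\geq k$ such that $\|\sigma_k\|_{s_*-1/j}\le2^{-k}$ for $1\le j\le k$. Then $W=\sum_k\sigma_k\beta^k$ is a Wiener process in $\X^r$ for every $r<s_*$, and hence in $\X_{C^1}\subset\X^{1,2}$.

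Suppose that a local solution with $P(\tau>0)>0$ exists, and take $v$ from Lemma~\ref{lem:nec}. Some $v_{t_0}$ is non-zero at a point $y$ of the dense set. For all large $k$ with $y_k=y$, estimate \eqref{eq:lower2} gives $\sq{A\sigma}_s\geq\sq{A\sigma_k}_s\geq c(v,y)\,k$. This contradicts $\sq{A\sigma}_s<\infty$.
\end{proof}

By Theorem~\ref{thm:link}, the same noise rules out Lagrangian solutions in $W^{s,p}$.

\section{Beyond local well-posedness}\label{sec:ext}

We complete the proof of the first main theorem and then discuss its limits. Let $(u,\tau)$ be the solution of Theorem~\ref{thm:exist}, with flow $\Phi$. Put
\[
\omega=\curl u,\qquad\zeta=\curl\sigma,\qquad Z_t=\int_0^t(\zeta\circ\Phi)\,d\beta .
\]
Taking the curl in \eqref{eq:weber} gives Cauchy's formula
\begin{equation}\label{eq:cauchy}
\Phi_t^*\omega_t=\omega_0+\int_0^t\Phi^*\zeta\,d\beta .
\end{equation}
By Lemma~\ref{lem:ito} and \eqref{eq:mink}, both stochastic integrals converge in $W^{\gamma,q_0}\subset C^0$, so they can be evaluated at points. We also note that $z=u-W$ satisfies
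\[
\frac d{dt}\|z\|_{0,2}^2=-2\int_K\langle\nabla_uW,z\rangle\,d\mu\le2\|W\|_{C^1}\|u\|_{0,2}\|z\|_{0,2}.
\]
Hence $\|u\|_{0,2}$ is almost surely bounded on $[0,\tau\wedge T)$ for every $T$.

\subsection*{The Beale--Kato--Majda criterion}\addcontentsline{toc}{subsection}{The Beale--Kato--Majda criterion}

The criterion of \cite{BKM84} needs no additional regularity of the noise.

\begin{thm}\label{thm:bkm}
Almost surely, $\tau<\infty$ implies $\int_0^\tau\|\omega_t\|_\infty\,dt=\infty$.
\end{thm}

\begin{proof}
Fix $x\in K$. We evaluate \eqref{eq:cauchy} on the vectors $(T_x\Phi_t)^{-1}e_a(\Phi_tx)$, whose time derivatives are $(T_x\Phi_t)^{-1}[u,e_a](\Phi_tx)$. It\^o's product rule gives, in components,
\begin{equation}\label{eq:vort}
\omega_t\circ\Phi_t=\omega_0+\int_0^tG\circ\Phi\,dt'+Z_t,\qquad G_{ab}=\omega([u,e_a],e_b)+\omega(e_a,[u,e_b]).
\end{equation}
By continuity this holds for all $x$ at once. By \eqref{eq:moser}, $\|G\|_{\gamma,q_0}\lesssim\|u\|_{C^1}\|u\|_{1+\gamma,q_0}$.

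Put $L_t=\int_0^t(1+\|u\|_{C^1})\,dt'$. Since $\gamma+d/q_0<2$, a change of variables shows that composition with $\Phi_{t'}\circ\Phi_t^{-1}$ has norm at most $Ce^{2|L_t-L_{t'}|}$ on $W^{\gamma,q_0}$. Let $\rho_j=\tau\wedge\inf\{t<\tau:L_t\geq j\}$, so that $\rho_j\le j$. Lemma~\ref{lem:ito} and \eqref{eq:mink} give
\[
\E\sup_{t<\rho_j}\|Z_t\|_{\gamma,q_0}\le C\sqrt j\,e^{2j}.
\]
Multiply by $e^{-3j}$ and sum over $j$. We obtain $\|Z_t\|_{\gamma,q_0}\le\Xi e^{3L_t}$ for all $t<\tau$. Here and below, $\Xi$ denotes an almost surely finite random constant.

Now let $\tau<\infty$. We compose \eqref{eq:vort} with $\Phi_t^{-1}$ and use \eqref{eq:BS} and the energy bound. This gives
\[
\|u_t\|_{1+\gamma,q_0}\le\Xi e^{5L_t}+C\int_0^te^{2(L_t-L_{t'})}\|u_{t'}\|_{1+\gamma,q_0}\,dL_{t'} .
\]
By Gronwall's lemma, $\|u_t\|_{1+\gamma,q_0}\le\Xi e^{CL_t}$. The logarithmic inequality \eqref{eq:log} then yields $\dot L\le\Xi(1+\|\omega\|_\infty)(1+L)$. If $\|\omega\|_\infty$ were integrable on $[0,\tau)$, then $L$, and with it $\|u\|_{C^1}$, would be bounded. This contradicts Theorem~\ref{thm:exist}.
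\end{proof}

\subsection*{Global solutions on surfaces}\addcontentsline{toc}{subsection}{Global solutions on surfaces}

For $d=2$ we identify two-forms with functions, and \eqref{eq:cauchy} becomes $\omega_t\circ\Phi_t=\omega_0+Z_t$. The usual bound for $\|Z_t\|_\infty$ integrates by parts in time and needs a Lipschitz $\zeta$, whereas our $\zeta$ may be only H\"older continuous. We use instead a dyadic argument in the spirit of Davie \cite{Da07} and of the sewing lemma \cite{Gu04}.

\begin{thm}\label{thm:2d}
If $d=2$, then $\tau=\infty$ almost surely.
\end{thm}

\begin{proof}
Fix $T$, and put $\kappa=3/\gamma$ and $q=2\kappa$. By Lemma~\ref{lem:ito} and \eqref{eq:mink}, $\|\omega\|_{0,q}$ is almost surely bounded on $[0,\tau\wedge T)$. By \eqref{eq:BS}, so is $\|u\|_{1,q}$. Let
\[
\rho=T\wedge\tau_R\wedge\inf\{t<\tau:\|u_t\|_{1,q}\geq m\}.
\]
We shall prove that
\begin{equation}\label{eq:goal}
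\E\big[\one_{\{t<\rho\}}\|Z_t\|_\infty\big]\le Ct^{-1/2},\qquad0<t\le T,
\end{equation}
where constants depend on $m$ and $T$ but \emph{not on $R$}. Integrate in $t$, let $R\to\infty$, and then let $m\to\infty$. This gives $\int_0^{\tau\wedge T}\|\omega\|_\infty\,dt<\infty$ almost surely, and Theorem~\ref{thm:bkm} finishes the proof.

Let $\Phi_{a,t}$ be the flow of $v=u\one_{[0,\rho)}$ started at time $a$. As $W^{1,q}\subset C^{1-1/\kappa}$, the distance $\delta$ between two trajectories satisfies $\dot\delta\le C\delta^{1-1/\kappa}$. Hence, for some $C_0\geq1$,
\begin{equation}\label{eq:spread}
|\Phi_{a,t}x-\Phi_{a,t}y|\le C_0\big(|x-y|+(t-a)^\kappa\big).
\end{equation}
For $I=[a,c]$ put $Z_I=\int_a^c(\zeta\circ\Phi_{a,t'})\,d\beta_{t'}$, a continuous function on $K$. If $I'=[a,b]$ and $I''=[b,c]$ are the halves of $I$, then
\begin{equation}\label{eq:cocycle}
Z_I=Z_{I'}+Z_{I''}\circ\Phi_{a,b},
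\end{equation}
because $\Phi_{a,b}$ is $\cF_b$-measurable. Let $\Delta_I=\{(x,y):|x-y|\le2^{\kappa+2}C_0|I|^\kappa\}$. Since $\zeta\in C^\gamma(K;\ell^2)$, the Burkholder--Davis--Gundy inequality and \eqref{eq:spread} give
\begin{equation}\label{eq:incr}
\E|Z_I(x)-Z_I(y)|^q\le C|I|^{3q}\quad\text{for }(x,y)\in\Delta_I .
\end{equation}
The set $\Delta_I$ has measure at most $C|I|^q$. Therefore
\[
O_I:=\Big(|I|^{-2q}\iint_{\Delta_I}|Z_I(x)-Z_I(y)|^q\,d\mu(x)\,d\mu(y)\Big)^{1/q}\quad\text{satisfies}\quad\E O_I\le C|I|^2 .
\]
By Jensen's inequality, the means of $Z_I$ over two sets of measure $\gtrsim|I|^q$, whose product lies in $\Delta_I$, differ by at most $CO_I$.

Let $\bar Z_I(x)$ be the mean of $Z_I$ over the ball of radius $|I|^\kappa$ around $x$. This ball has measure $\approx|I|^q$. Its image under $\Phi_{a,b}$ has the same measure and, by \eqref{eq:spread}, lies within $2C_0|I|^\kappa$ of $\Phi_{a,b}x$. Averaging \eqref{eq:cocycle} over the ball thus gives
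\[
\|\bar Z_I-\bar Z_{I'}-\bar Z_{I''}\circ\Phi_{a,b}\|_\infty\le C(O_{I'}+O_{I''}).
\]
Put $Y_j=\sum_I\bar Z_I\circ\Phi_{0,\min I}$, the sum being over the partition of $[0,t]$ into $2^j$ equal intervals. Then
\[
\E\|Y_{j+1}-Y_j\|_\infty\le C2^{-j},\qquad\E\|Y_0\|_\infty\le Ct^{-1}\E\|Z_{[0,t]}\|_{0,q}\le Ct^{-1/2}.
\]
By \eqref{eq:cocycle} and \eqref{eq:incr}, $\E\|Y_j-Z_{[0,t]}\|_{L^1}\le C2^{-2j}$. So the uniform limit of the $Y_j$ is $Z_{[0,t]}$, which equals $Z_t$ on $\{t<\rho\}$. This proves \eqref{eq:goal}.
\end{proof}

\subsection*{Absence of a stochastic flow at the threshold}\addcontentsline{toc}{subsection}{Absence of a stochastic flow at the threshold}

It is remarked in \cite[Section 4]{MMS} that the existence of a flow on the infinite-dimensional phase space is unclear. At the threshold there need not be one: the null set in Theorem~\ref{thm:exist} cannot be chosen independently of $u_0$.

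\begin{prop}
Let $p\geq2$ and $K=(\R/2\pi\mathbb Z)^d$. There is a Wiener process in $\X^s$ with the following property. For almost every path there is a constant initial velocity for which \eqref{eq:int} has no solution in $C([0,T];\X^s)$, for any $T>0$.
\end{prop}

\begin{proof}
Let $n_k=2^{k^6}$ and $\sigma_k=k^{-2}n_k^{-s}\cos(n_kz_1)\,\partial_2$, so that $\sum_k\|\sigma_k\|_s<\infty$. Suppose that $u$ solves \eqref{eq:int} with $u_0=c\,\partial_1$. By uniqueness, $u$ depends only on $t$ and $z_1$. Incompressibility and conservation of the mean give $u^1=c$, whence $du^2+c\,\partial_1u^2\,dt=dW^2$. The Fourier coefficient of $u^2_t$ at frequency $n_k$ therefore has modulus
\[
\tfrac12k^{-2}n_k^{-s}|I_k(c,t)|,\qquad I_k(c,t)=\int_0^te^{in_kct'}\,d\beta^k_{t'} .
\]
Here $I_k$ is defined by integration by parts, and is continuous in $c$. Thus $u_t\in\X^s$ forces $\sup_kk^{-2}|I_k(c,t)|<\infty$.

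Fix a rational $t>0$ and an open interval $J\subset(0,\infty)$ with rational endpoints. For large $k$ there are $\gtrsim n_k$ points $c\in J$ with $n_kct\in2\pi\N$. The corresponding variables $\operatorname{Re}I_k(c,t)$ are independent centred Gaussians of variance $t/2$. With probability tending to one, their maximum is $\gtrsim\sqrt{\log n_k}\approx k^3$. Hence, almost surely, the open sets
\[
\Big\{c>0:\sup_kk^{-2}|I_k(c,t)|>m\Big\},\qquad m\in\N,\quad t>0\text{ rational},
\]
are all dense. By Baire's theorem they have a common point $c$, and for this $c$ there is no solution.
\end{proof}

We do not know the least regularity of the noise which guarantees a flow. Multiplicative noise and the endpoints $p=1,\infty$ are not treated here.

\appendix
\section{Facts on Sobolev spaces and Hodge theory}\label{app}

Statements quoted for $\R^d$ carry over to $K$ by a partition of unity and Stein's extension operator.

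\begin{setup}[Approximation and interpolation, see \cite{Tr78}]\label{app:sob}
Extension, mollification and restriction give linear operators $J_\varepsilon\colon L^1\to C^\infty$ which converge strongly to the identity on every $W^{r,q}$. If $r=(1-\theta)r_0+\theta r_1$ is not an integer, $r_0\neq r_1$ and $0<\theta<1$, then $(W^{r_0,q},W^{r_1,q})_{\theta,q}=W^{r,q}$. The functor $(\cdot,\cdot)_{\theta,q}$ commutes with $L^q(K;\cdot)$. For $0<r<r_1$,
\begin{equation}\label{eq:interp}
\|f\|_{r,q}\lesssim\|f\|_{0,q}^{1-r/r_1}\|f\|_{r_1,q}^{r/r_1}.
\end{equation}
These facts and the Sobolev embeddings also hold for Hilbert space valued functions. For smooth $f$ there is a function $g\geq|Df|$ such that \cite{Ha96}
\begin{equation}\label{eq:hajlasz}
|f(x)-f(y)|\le|x-y|\big(g(x)+g(y)\big),\qquad\|g\|_{0,q}\lesssim\|f\|_{1,q}.
\end{equation}
\end{setup}

\begin{setup}[Products, see \cite{BM01,RS96}]
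For $r>0$,
\begin{equation}\label{eq:moser}
\|fh\|_{r,q}\lesssim\|h\|_\infty\|f\|_{r,q}+\|f\|_\infty\|h\|_{r,q}.
\end{equation}
For an integer $1\le j\le r$ and $q_j=pr/j$,
\begin{align}
\|D^jf\|_{0,q_j}&\lesssim\|f\|_\infty^{1-j/r}\|f\|_r^{j/r},\label{eq:GN}\\
\|fh\|_{r-j}&\lesssim\|h\|_\infty\|f\|_{r-j}+\|f\|_{0,q_j}\|h\|_\infty^{j/r}\|h\|_r^{1-j/r}.\label{eq:prod}
\end{align}
These are trivial for $j=r$. For $j<r$ they are the Gagliardo--Nirenberg inequality and the product estimate of Brezis and Mironescu \cite{BM01}.
\end{setup}

\begin{setup}[Hodge theory, see \cite{Sc95,Ta11}]\label{app:hodge}
The projection $\Pi$ is bounded on every $W^{r,q}$. Let $\cP$ be the orthogonal projection onto the tangential harmonic fields, which are smooth and form a finite-dimensional space. Let $\cK$ be the codifferential of the Green operator of the Hodge Laplacian on two-forms, with absolute boundary conditions. Then
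\begin{equation}\label{eq:BS}
\Pi X=\cK\curl X+\cP X,\qquad\cK\colon W^{r,q}\to W^{r+1,q}\text{ is bounded for }r\geq0 .
\end{equation}
Regularity for the Neumann problem gives $\|(1-\Pi)Y\|_s\lesssim\|\dive Y\|_{s-1}+\|g\|_s$ whenever $g=\langle Y,\nu\rangle$ on $\partial K$. Here $\nu$ is a smooth extension of the unit normal. In all these statements, fractional orders follow from integer ones by interpolation.

For $Y=\nabla_uu$ with $u$ divergence-free and tangential, we have $\dive Y=\operatorname{tr}(\nabla u)^2+\operatorname{Ric}(u,u)$, and we may take $g=-\langle u,\nabla_u\nu\rangle$. This gives the pressure estimate of \cite{BB74,Te75},
\begin{equation}\label{eq:pressure}
\|(1-\Pi)\nabla_uu\|_s\lesssim\|u\|_s^2 .
\end{equation}
Finally, $\cK$ maps $L^\infty$ to the Zygmund class $C^1_*$, and consequently
\begin{equation}\label{eq:log}
\|X\|_{C^1}\lesssim\big(1+\|X\|_{0,2}+\|\curl X\|_\infty\big)\log\big(e+\|X\|_{1+\gamma,q_0}\big),\qquad X\in\X^{1+\gamma,q_0}.
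\end{equation}
See \cite[Chapter 17, \S3]{Ta11} for manifolds with boundary and \cite{Fe93} for domains.
\end{setup}

\end{document}
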